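\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\Li}{\operatorname{Li}}\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\ord}{\operatorname{ord}}

\title{Descent of Double Polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract}. Goncharov's freeness conjecture predicts that the wedge
product of two classical polylogarithms over a field $F$ is the cobracket of a
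mixed Tate object over $F$, up to terms containing a logarithm. Charlton,
Gangl, Radchenko and Rudenko proved this for quadratically closed fields.
Their construction extracts roots, so on an algebraic variety it lives on a
ramified covering.

We prove the prediction in all weights, in the sense of Galois descent, for
every field of characteristic zero which contains the roots of unity. This
includes the function fields of all complex varieties. The proof rests on a
rigidity theorem for a union of Farey graphs, which we obtain from a sieve.
We also construct an infinite family of functional equations for the
pentalogarithm.

\section{Introduction}

\subsection{The Lie coalgebra of multiple polylogarithms}
For an infinite field $K$ let $\cL(K)=\oplus_{n\ge1}\cL(K)_n$ be the Lie
coalgebra over $\Q$ of formal multiple polylogarithms, as defined in
\cite{CMRR} following Goncharov. Its weight one part is $K^*\otimes\Q$, whose
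elements we write as logarithms. It contains the classical polylogarithms
$\{z\}_n$, with $\{z\}_1=-\log(1-z)$ for $z\ne1$ and $\{1\}_1=0$, and the
double polylogarithms $\Li_{i,j}(u,v)$. We denote the cobracket by $\delta$.
Dropping the terms with a factor of weight one gives the {\it truncated}
cobracket $\bar\delta$, which kills all $\{z\}_n$.

Let $F$ be a field of characteristic zero. The group
${\rm Gal}(\overline F/F)$ acts on $\cL:=\cL(\overline F)$ with finite orbits.

\begin{defn}
$\cM(F)$ is the largest graded Lie subcoalgebra of $\cL$ on which the Galois
group acts trivially. Its elements are said to {\it descend to $F$}.
\end{defn}

Thus an element descends when it and all the factors of its iterated
cobrackets are Galois invariant. In particular all the letters of its symbol
lie in $F^*\otimes\Q$. This imitates the description of the mixed Tate
motives over a number field among those over a Galois extension
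\cite[\S2]{DG}. Clearly $\cM(F)$ contains the image of $\cL(F)$.

\subsection{Grassmannian polylogarithms and the freeness conjecture}
Goncharov and Zhao \cite{GZ} expressed the Grassmannian trilogarithm by
classical trilogarithms and logarithms of rational functions, and proposed a
program for higher weights. Starting from weight $4$ there is an obstacle to
reaching the classical polylogarithms: the cobracket has components of type
$(a,b)$ with $a,b\ge2$, and these must be removed by correction terms. In
weight $4$ this was done in \cite{GR}.

The freeness conjecture \cite{G1} says that such corrections always exist.
It asserts that the ideal of weights $\ge2$ in the motivic Lie algebra of $F$
is free, with generators dual to the classical polylogarithms over $F$. To get
corrections on the Grassmannian itself one needs this for its function field,
and not only for the algebraic closure of that field.

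\subsection{The descent problem}
The conjecture leads to three questions about $\cM(F)$.

\begin{problem}\label{prob}
a) Is $\{x\}_a\wedge\{y\}_b$ a truncated cobracket for all $x,y\in F^*$ and
$a,b\ge2$?

b) Is every element of the cofree Lie coalgebra on the classical
polylogarithms over $F$ an iterated truncated cobracket?

c) Is the kernel of $\bar\delta$ spanned by classical polylogarithms?
\end{problem}

For quadratically closed $F$ the answer to a) and b) is positive, already in
$\cL(F)$, by \cite[Theorem 5]{CGRR}. For a) one starts from an element with
truncated cobracket $\sum_{a+b=n}\{x\}_a\wedge\{y\}_b$. The summands are then
separated by substituting the roots $y^{1/2^k}$ for $y$ and using the
distribution relations. Over $\C(x,y)$ this introduces letters such as
$1-\sqrt y$. Averaging over the Galois group does not remove them, since an
invariant tensor need not have invariant factors.

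\subsection{Main result: descent in all weights}
The following theorem, proved in \S5, answers question a) for fields
containing the roots of unity.

\begin{thm}\label{main}
Let $F$ be a field of characteristic zero which contains all roots of unity.
Let $x,y\in F^*$ and $a,b\ge2$. Then there is $\xi\in\cM(F)_{a+b}$ such that
\begin{equation}\label{mainf}
\delta\xi=\{x\}_a\wedge\{y\}_b+\sum_k\eta_k\wedge\log f_k .
\end{equation}
Here each $f_k\in F^*$ is $x$, $y$, or of the form $1-\zeta x^iy^j$ with
$i,j\in\Z$ and $\zeta$ a root of unity. The element $\xi$ is a rational
combination of double polylogarithms whose arguments are roots of monomials in
$x$ and $y$.
\end{thm}

So the classical polylogarithms have zero cup products in the cohomology of
$\cM(F)/\cM(F)_1$, as they must if this Lie coalgebra is cofree.

This falls short of the freeness conjecture. We do not answer questions b) and
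c), and so we do not obtain a formula for the Grassmannian $n$-logarithm with
$n\ge5$. We also do not prove that $\xi$ can be rewritten with all arguments
in $F$, although this is expected of every element of $\cM(F)$.

\subsection{Main result from the point of view of the Farey graph}
Choose arbitrarily, for every prime $p$, a sublattice
$\Lambda_p\subset\Z^2$ of index $p$. For squarefree $d$ put
$\Lambda_d:=\cap_{p|d}\Lambda_p$; it has index $d$, and $\Lambda_1=\Z^2$. Call
two lines in $\Q^2$ {\it adjacent} if they are spanned by the two vectors of a
basis of some $\Lambda_d$. The resulting graph on $\PP^1(\Q)$ is a union of
Farey graphs. Let $S_m$ be the space of homogeneous polynomials of degree $m$
on $\Q^2$.

\begin{thm}\label{rigid}
Let $g:\PP^1(\Q)\to S_m$ be a map such that, for any adjacent lines $l,l'$,
the polynomial $g(l)-g(l')$ vanishes on $l$ and on $l'$. Then $g$ is constant.
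\end{thm}

{\bf Remark}. With the lattice $\Lambda_1$ alone this is false because of cusp
forms. The period polynomial $P(s,t)=s^2t^2(s^2-t^2)^3$ satisfies
$P(s,t)=P(s-t,t)+P(s,t-s)$. Hence there is a nonconstant $g$ with
$(g(w)-g(v))(sv+tw)=P(s,t)$ for all bases $v,w$ of $\Z^2$. Here and below we
write $g(v)$ for $g(\Q v)$.

The relation between double polylogarithms and the Farey triangulation is due
to Goncharov \cite{G2}. Its extension to all lattices, which we use in \S5, is
the rank two case of the Steinberg module formalism of \cite{CRR}.
Lemma \ref{common} below is a local form of the Vandermonde argument of
\cite{CGRR}. The new step is the passage from this local statement to
Theorem \ref{rigid}.

The Appendix is independent of the rest of the paper. It uses the sublattices
of index $p$ to produce functional equations for the pentalogarithm.

\section{Some properties of the bases of the lattices $\Lambda_d$}

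In \S\S2--3 the degree $m$ is fixed and $d$ is either $1$ or a prime. The
estimates are uniform in $d$ and in the choice of the lattices $\Lambda_p$.

\begin{defn}
A primitive vector of $\Lambda_d$ is {\it rich} if it lies in $\Lambda_p$ for
more than $m$ primes $p\ne d$. A basis of $\Lambda_d$ is {\it poor} if neither
of its vectors is rich.
\end{defn}

We use the following standard consequence of the spectral gap for congruence
subgroups, see \cite[Theorem 3.2]{NS}. The set $\Gamma(T)$ of matrices in
$SL_2(\Z)$ of Euclidean norm at most $T$ has $O(T^2)$ elements. There are
absolute constants $A,\eta>0$ such that, for squarefree $D$, the proportion of
$\Gamma(T)$ lying in any given class of $SL_2(\Z/D)$ is
\begin{equation}\label{equi}
|SL_2(\Z/D)|^{-1}+O(D^AT^{-\eta}).
\end{equation}

\begin{prop}\label{sieve}
Fix a basis of $\Lambda_d$. The number of poor bases whose coordinates are at
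most $T$ in absolute value is $O(T^2(\log T)^{-3/2})$. The implied constant
depends only on $m$.
\end{prop}

\begin{proof}
It suffices to bound the proportion of poor bases in $\Gamma(T)$ for large
$T$. For $p\ne d$ let $X_p$ be $1$ if one of the two basis vectors lies in
$\Lambda_p$, and $0$ otherwise. This depends only on the matrix modulo $p$.
The two vectors cannot both lie in $\Lambda_p$, so the mean of $X_p$ over
$SL_2(\Z/p)$ is $2/(p+1)$. A poor basis has $\sum_pX_p\le2m$.

Let $J$ be the least even integer exceeding $20\log\log T$, and put
$z=T^{\eta/(2(A+4)J)}$. Below $p$ runs over the primes $p\le z$, $p\neq d$.
Set $Y_p=\frac9{10}X_p$ and $y_p=\frac9{5(p+1)}$, and let $e_j$ be the
elementary symmetric functions. By the Bonferroni inequality the indicator of
the poor bases is at most
$$
10^{2m}\prod_p(1-Y_p)\ \le\ 10^{2m}\sum_{j\le J}(-1)^je_j(Y).
$$
The last sum has at most $z^J$ monomials. Each of them is a function modulo a
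squarefree $D\le z^J$, so it involves at most $z^{3J}$ residue classes. By
\eqref{equi}, the Chinese remainder theorem and the Bonferroni inequality
again, the mean of this sum over $\Gamma(T)$ is
$$
\sum_{j\le J}(-1)^je_j(y)+O(T^{-\eta/2})\ \le\
\prod_p(1-y_p)+e_{J+1}(y)+O(T^{-\eta/2}).
$$
By Mertens' theorem the product is $O((\log z)^{-9/5})$, which is
$O((\log T)^{-3/2})$. Also $\sigma:=\sum y_p\le2\log\log T$ for large $T$.
Therefore
$e_{J+1}(y)\le\sigma^{J+1}/(J+1)!\le(e/10)^{J+1}\le(\log T)^{-20}$.
\end{proof}

Let $a,b$ be a basis of $\Lambda_d$ and $t\in(0,1)$ an irrational number with
continued fraction convergents $r_k/q_k$, starting from $r_0/q_0=0/1$. Put
$v_{-1}=a$ and $v_k=r_ka+q_kb$. Every pair $v_{k-1},v_k$ is a basis of
$\Lambda_d$. Denote by $E_{a,b}(T)$ the set of $t$ for which this basis is poor
for some $k$ with $q_k>T$.

\begin{cor}\label{tail}
The Lebesgue measure of $E_{a,b}(T)$ is at most $\epsilon(T)$, where
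$\epsilon(T)$ depends only on $m,T$ and tends to zero as $T\to\infty$.
\end{cor}

\begin{proof}
The coordinates of $v_{k-1},v_k$ are at most $q_k$, and
$|t-r_k/q_k|<q_k^{-2}$. So the poor bases with $2^j<q_k\le2^{j+1}$ contribute
measure $O(j^{-3/2})$. The series $\sum j^{-3/2}$ converges.
\end{proof}

\section{Computation of the boundary values}

\subsection{The setup}
Let $g$ satisfy the hypothesis of Theorem \ref{rigid}.

\begin{lem}\label{common}
{\rm(i)} If more than $m$ lines are adjacent to both $l$ and $l'$, then
$g(l)=g(l')$.

{\rm(ii)} If a basis $v,w$ of $\Lambda_d$ is not poor, then $g(v)=g(w)$.
\end{lem}

\begin{proof}
(i) If $u$ is adjacent to both lines, then $g(l)$ and $g(l')$ agree with $g(u)$
on $u$. So the binary form $g(l)-g(l')$ has more than $m$ zeros.

(ii) Say $v$ is rich. If $v\in\Lambda_p$ and $p\ne d$, then
$\Lambda_{dp}=\Z v+\Z pw$. Put $u=v+pw$. Then $v,u$ is a basis of
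$\Lambda_{dp}$, and $u,w$ is a basis of $\Lambda_d$. Now apply (i).
\end{proof}

Write a real line as $\theta=\R(ta+b)$, where $a,b$ is a basis of $\Lambda_d$.
Apply Corollary \ref{tail} and Lemma \ref{common}(ii) to the bases
$a,\,ja+b$ with $j\in\Z$. We find that, for almost all $t\in\R$, the values of
$g$ on the convergents of $t$ are eventually constant. Denote this constant by
$\bar g(\theta)$.

\begin{lem}
Outside a set of measure zero, $\bar g(\theta)$ depends neither on $d$ nor on
the basis.
\end{lem}

\begin{proof}
Almost every real number has unbounded partial quotients. So for almost every
$\theta$ there are primitive $u_i\in\Z^2$ with $|u_i|\to\infty$ and
$|u_i|^2\angle(u_i,\theta)\to0$. In any fixed basis of $\Q^2$ the line $\Q u_i$
has a coordinate $r_i/q_i$ with $q_i\asymp|u_i|$, and therefore
$q_i^2|t-r_i/q_i|\to0$. By Legendre's criterion $r_i/q_i$ is a convergent of
$t$ for large $i$. Thus each of the countably many definitions of
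$\bar g(\theta)$ gives the eventual value of $g(u_i)$.
\end{proof}

We get a measurable function $\bar g:\PP^1(\R)\to S_m$, defined almost
everywhere.

\subsection{The key estimate}
We now recover $g$ from $\bar g$.

\begin{prop}\label{cusp}
For every $\varepsilon>0$ there is $K=K(\varepsilon,m)$ with the following
property. If $a,b$ is a basis of $\Lambda_d$ and $I\subset\R$ is an interval of
length $|I|\ge K$, then the set of $t\in I$ with $\bar g(ta+b)\ne g(a)$ has
measure at most $\varepsilon|I|$.
\end{prop}

\begin{proof}
Choose an integer $T\ge2$ with $\epsilon(T)<\varepsilon/3$. For $j\in\Z$ put
$b_j=ja+b$ and
$$
V_j=\{ra+qb_j:\ 0\le r\le q\le T,\ \gcd(r,q)=1\}.
$$
This set has at most $T^2$ elements. Call $j$ {\it good} if $g$ equals $g(a)$
on $V_j$. For good $j$, Lemma \ref{common}(ii) gives $\bar g(ta+b_j)=g(a)$ for
almost all $t\in(0,1)\setminus E_{a,b_j}(T)$. So it is enough to show that the
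remaining $j$ lie in a periodic set of density less than $\varepsilon/3$, with
period bounded in terms of $\varepsilon$ and $m$.

Let $B$ be a large number. For each $c\in(\Z/T!)^*$ choose, by Dirichlet's
theorem, a finite set $P_c$ of primes congruent to $c$ with
$\sum_{p\in P_c}1/p\ge B$. There are two cases.

1. {\it For some $c$, the vector $a$ lies in $\Lambda_p$ for at most $m$ primes
$p\in P_c\setminus\{d\}$.} Remove these primes and $d$ from $P_c$. The
remaining set $P$ has $\sigma:=\sum_{p\in P}1/p\ge B-m-1$. For $p\in P$ and
$1\le q\le T$ the vector $qa$ generates $\Lambda_d/\Lambda_{dp}$. So the
condition $ra+qb_j\in\Lambda_p$ holds for exactly one class of $j$ modulo $p$.

Let $j$ be uniformly distributed modulo $\prod_{p\in P}p$. For fixed $r,q$
these conditions are independent. By Chebyshev's inequality, the probability
that at most $m$ of them hold is at most $\sigma/(\sigma-m)^2$. If $B$ is large
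in terms of $\varepsilon$ and $m$, it follows that all vectors of $V_j$ are
rich with probability more than $1-\varepsilon/3$. The convergents of $r/q$
join $a$ to $ra+qb_j$ through vectors of $V_j$. So such $j$ are good by
Lemma \ref{common}(ii).

2. {\it For every $c$, the vector $a$ lies in $\Lambda_p$ for more than $m$
primes $p\in P_c\setminus\{d\}$.} Given $v=ra+qb_j\in V_j$, take $c$ with
$cr\equiv1\pmod q$. For each of these primes $p\in P_c$ put
$$
u=\frac{pr-1}{q}\,a+p\,b_j .
$$
Then $v,u$ is a basis of $\Lambda_d$, and $a,u$ is a basis of
$\Z a+\Z pb_j=\Lambda_{dp}$. Different primes give different lines $\Q u$.
Lemma \ref{common}(i) shows that $g(v)=g(a)$. So every $j$ is good.
\end{proof}

Let $\mu$ be the rotation invariant probability measure on $\PP^1(\R)$.

\begin{cor}\label{mass}
Let $a$ be a primitive vector of $\Lambda_d$, and put $\rho=|a|^2/d$.

{\rm(i)} If $\rho\le C$, then $\mu\{\bar g=g(a)\}\ge\kappa$, where $\kappa>0$
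depends only on $C$ and $m$.

{\rm(ii)} As $\rho\to0$ one has $\mu\{\bar g=g(a)\}\to1$, uniformly in $a$
and $d$.
\end{cor}

\begin{proof}
Complete $a$ to a basis $a,b$. The cotangent of the angle between $a$ and
$ta+b$ is $s=\rho t+{\rm const}$, and $\mu=ds/\pi(1+s^2)$. Apply
Proposition \ref{cusp} to the interval $|s|\le R$, which is allowed when
$2R/\rho\ge K(\varepsilon,m)$. This gives
$$
\mu\{\bar g=g(a)\}\ge\frac{2R(1-\varepsilon)}{\pi(1+R^2)},\qquad
\mu\{\bar g\ne g(a)\}\le\frac{2R\varepsilon}{\pi}+\frac2{\pi R}.
$$
For (i) take $\varepsilon=1/2$ and $R=CK(1/2,m)$. For (ii) take $R$ large and
$\varepsilon=R^{-2}$.
\end{proof}

\section{Double polylogarithms and Galois descent: a review}

Let $F,x,y$ be as in Theorem \ref{main}. Let $U\subset\overline F^*$ be the
group of all roots of the monomials $x^iy^j$, $i,j\in\Z$. It is divisible and
contains the roots of unity. Let $W\subset F^*\otimes\Q$ be spanned by
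$\log x$, $\log y$ and the logarithms of the nonzero elements
$1-\zeta x^iy^j$. Note that $W$ contains $\log u$ for $u\in U$. It also contains
$\log k=\sum_{\zeta^k=1,\,\zeta\ne1}\log(1-\zeta)$ for every integer $k\ge1$.

\subsection{The generating series}
For $u,v\in U$ consider the following series with coefficients in the Lie
coalgebra $\cL/W$:
$$
\{u|s\}=\sum_{i\ge0}\{u\}_{i+1}s^i,\qquad
\Li(u,v|s,t)=\sum_{i,j\ge0}\Li_{i+1,j+1}(u,v)s^it^j .
$$
The inversion and distribution relations read
\begin{equation}\label{dist}
\{u^{-1}|-s\}=\{u|s\},\qquad \{u^k|s\}=\sum_{\zeta^k=1}\{\zeta u|ks\}.
\end{equation}
In weight one the two sides can differ by $\pm\log u$ or $\pm\log k$, and these
lie in $W$. Goncharov's formula for the cobracket (\cite{G2,G3}) becomes
\begin{equation}\label{cob}
\delta\Li(u,v|s,t)=\{u|s-t\}\wedge\{uv|t\}+\{uv|s\}\wedge\{v|t-s\}
-\{u|s\}\wedge\{v|t\}.
\end{equation}

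In the conventions of \cite{CMRR} this is checked as follows. One has
$$
\Li_{i+1,j+1}(u,v)=\Cor(1,0^i,u,0^j,uv)-\Cor(0,1,0^i,u,0^j),
$$
and the cobracket of a correlator is a sum over the cuts of the cyclic word
from an entry to an arc. Modulo $W$, a factor with at most one nonzero entry
vanishes. There remain the cuts of the first word which join one of $1,u,uv$ to
the opposite block of zeros. They give the three terms of \eqref{cob}, by
\eqref{dist} and the shuffle relation
$\sum\Cor(z,0^i,z',0^j)s^it^j=-\{z'/z\,|\,s-t\}$.

\subsection{A criterion for descent}
Write $\cM=\cM(F)$.

\begin{lem}\label{desc}
If a homogeneous $\xi\in\cL$ is Galois invariant and
$\delta\xi\in\cM\wedge\cL$, then $\xi\in\cM$.
\end{lem}

\begin{proof}
We use induction on the weight. Choose a graded Galois stable complement
$\mathcal C$ to $\cM$. Write $\delta\xi=\omega+\sum m_i\wedge c_i$, where
$\omega\in\Lambda^2\cM$, the $m_i\in\cM$ are homogeneous and linearly
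independent, and $c_i\in\mathcal C$. The $c_i$ are invariant because $\xi$ is.
The component of $\delta^2\xi=0$ in $\cM\otimes\Lambda^2\mathcal C$ shows that
$\delta c_i\in\cM\wedge\cL$. By induction $c_i\in\cM$, so $c_i=0$. Hence
$\cM+\Q\xi$ is a subcoalgebra with trivial Galois action.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rigid}}

\subsection{Proof of Theorem \ref{rigid}}
We claim that
\begin{equation}\label{sup}
\sup_{P\in S_m}\mu\{\bar g=P\}=1.
\end{equation}
Granting this, $\bar g$ is almost everywhere equal to one polynomial $P$.
Corollary \ref{mass}(i) with $d=1$ then gives $g(a)=P$ for every primitive
$a\in\Z^2$, as required.

Let $d$ run over the primes. If $|a|^2/d$ takes arbitrarily small values for
nonzero $a\in\Lambda_d$, then \eqref{sup} follows from
Corollary \ref{mass}(ii). Otherwise, by reduction theory, there is $C$ such that
every $\Lambda_d$ has a basis $a,b$ with $|a|,|b|\le C\sqrt d$.

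Fix $T$. Call a primitive vector of $\Lambda_d$ {\it short} if its coordinates
in this basis are at most $T$ in absolute value. A short vector has length at
most $2TC\sqrt d$. By Corollary \ref{mass}(i), its image under $g$ is a value
taken by $\bar g$ on a set of measure at least $\kappa$, with $\kappa>0$
independent of $d$. Such values form a finite set $\Pi$. Let $Z$ be the finite
set of rational lines on which some nonzero difference of two elements of $\Pi$
vanishes. Neither $\Pi$ nor $Z$ depends on $d$.

Suppose that $v,w$ is a basis of $\Lambda_d$ formed by short vectors and that
$g(v)\ne g(w)$. By the hypothesis of the theorem both lines belong to $Z$. So
$v=kv_0$ and $w=k'w_0$, where $k,k'\ge1$ and $v_0,w_0\in\Z^2$ belong to a fixed
finite set. We have $d=kk'|\det(v_0,w_0)|$. If the prime $d$ is large, this
forces $k=d$ or $k'=d$, which contradicts the bound on the length.

Take such a large $d$. Every short vector is joined to $a$ by a chain of bases
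of short vectors, so $g$ equals $g(a)$ on all short vectors. Every real line
has the form $\R(ta'+b')$, where $0\le t\le1$ and $(a',b')$ is one of the four
bases $(\pm a,b)$, $(\pm b,a)$. For almost all $t\notin E_{a',b'}(T)$,
Lemma \ref{common}(ii) gives $\bar g(ta'+b')=g(a)$. The derivative of the angle
of this line with respect to $t$ has absolute value
$d/|ta'+b'|^2\le|a'|^2/d\le C^2$. Therefore
$$
\mu\{\bar g\ne g(a)\}\le4C^2\epsilon(T)/\pi .
$$
Letting $T\to\infty$ proves \eqref{sup}. \qed

\begin{cor}\label{finite}
For every $m$ there is a squarefree $N$ with the following property. Choose any
sublattices $\Lambda_p$ for $p\,|\,N$. If $g$ satisfies the condition of
Theorem \ref{rigid} for the bases of all $\Lambda_d$ with $d\,|\,N$, then
$g(e_1)=g(e_2)$, where $e_1,e_2$ is the standard basis. The same holds for
polynomials with coefficients in any $\Q$-vector space.
\end{cor}

\begin{proof}
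Take the coefficients of all $g(l)$ as unknowns. For a given choice of all the
$\Lambda_p$, the hypothesis of Theorem \ref{rigid} is a system of homogeneous
linear equations, each in finitely many unknowns. The coefficients of
$g(e_1)-g(e_2)$ vanish on all its solutions, so they are finite linear
combinations of the equations. These combinations involve finitely many primes.
Hence they remain valid on a neighborhood of the given choice in the compact
space $\prod_p\PP^1(\mathbb F_p)$ of all choices. Take a finite subcovering, and
let $N$ be the product of the primes which occur.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Now $a,b$ again denote the two weights. Put $m=a+b-2$. Let $Q$ be the part of
weight $m+2$ of $\Lambda^2(\cL/W)$, modulo the cobrackets of the elements
$\Li_{i,j}(u,v)$ with $u,v\in U$. Denote by $\langle u,v|s,t\rangle$ the part
of degree $m$ of $\{u|s\}\wedge\{v|t\}$, regarded as a polynomial with
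coefficients in $Q$. We first show that $\langle x,y|s,t\rangle=0$.

Let $\Lambda\subset\Q^2$ be a lattice and $\varphi:\Lambda\to U$ a homomorphism.
Given distinct lines $l,l'$, choose $v\in l$ and $w\in l'$ with
$\Z v+\Z w\supset\Lambda$. Define $G_\varphi(l,l')\in S_m\otimes Q$ by
$$
G_\varphi(l,l')(sv+tw)=\sum_{\varphi'}\langle\varphi'(v),\varphi'(w)|s,t\rangle,
$$
where $\varphi'$ runs over the extensions of $\varphi$ to $\Z v+\Z w$. By
\eqref{dist} the result does not change when $v$ or $w$ is divided by a nonzero
integer, so it is independent of the choice. It is skew-symmetric in $l,l'$. Put
$G_\varphi(l,l)=0$.

Any three distinct lines are spanned by vectors $v$, $v+w$, $w$, which we may
rescale so that $\Z v+\Z w\supset\Lambda$. Thus \eqref{cob} gives
\begin{equation}\label{cocycle}
G_\varphi(l,l'')=G_\varphi(l,l')+G_\varphi(l',l'').
\end{equation}
If $v,w$ is a basis of a sublattice $\Lambda'\subset\Lambda$, then grouping the
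extensions of $\varphi|_{\Lambda'}$ by their restrictions to $\Lambda$ gives
\begin{equation}\label{sub}
\sum_{\psi:\,\Lambda/\Lambda'\to U}G_{\varphi\psi}(\Q v,\Q w)(sv+tw)
=\langle\varphi(v),\varphi(w)|s,t\rangle .
\end{equation}

Take $\Lambda=\Z^2$ and $\varphi(i,j)=x^iy^j$. Let $N$ be as in
Corollary \ref{finite}, and put $\Psi={\rm Hom}(\Z^2,\mu_N)$. Fix an injective
character $\iota:\mu_N\to\C^*$. For $\chi\in\Z^2$ set
$$
g_\chi(l)=\sum_{\psi\in\Psi}\iota(\psi(\chi))\,G_{\varphi\psi}(\Q e_1,l)
\ \in\ S_m\otimes Q\otimes\C .
$$
For each $p\,|\,N$ choose $\Lambda_p$ containing $\chi$. Let $v,w$ be a basis of
$\Lambda_d$, where $d\,|\,N$. The characters of $\Z^2/\Lambda_d$ form a subgroup
of $\Psi$, and $\psi(\chi)$ is constant on its cosets. So by \eqref{cocycle} and
\eqref{sub} the polynomial $(g_\chi(w)-g_\chi(v))(sv+tw)$ is a linear
combination of the polynomials
$$
\langle\varphi\psi(v),\varphi\psi(w)|s,t\rangle,\qquad\psi\in\Psi .
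$$
Both arguments here have the form $\zeta x^iy^j$ with $i,j\in\Z$, and
$\{\zeta x^iy^j\}_1\in W$. Hence these polynomials vanish for $s=0$ and for
$t=0$. Corollary \ref{finite} gives $g_\chi(e_2)=g_\chi(e_1)=0$. Summing over
$\chi$ modulo $N$ we get
$$
0=N^2G_\varphi(\Q e_1,\Q e_2)(se_1+te_2)=N^2\langle x,y|s,t\rangle .
$$

Take the coefficient of $s^{a-1}t^{b-1}$. By the definition of $Q$ there is a
rational combination $\xi_0$ of double polylogarithms with arguments in $U$ such
that
$$
\delta\xi_0-\{x\}_a\wedge\{y\}_b\in\cL\wedge W .
$$
The Galois group preserves $U$ and fixes $\{x\}_a$ and $\{y\}_b$. It fixes $W$
pointwise because $F$ contains the roots of unity. So the average $\xi$ of the
conjugates of $\xi_0$ satisfies the same relation, which is \eqref{mainf}. Since
$\{x\}_a\in\cM$ and $W\subset\cM$, we have $\delta\xi\in\cM\wedge\cL$.
Lemma \ref{desc} shows that $\xi\in\cM$. Theorem \ref{main} is proved. \qed

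\section{Appendix: functional equations for the pentalogarithm}

Nontrivial functional equations for the classical polylogarithms were found by
Kummer up to weight $5$ and by Gangl up to weight $7$, see \cite{Ga}. We
construct a family in weight $5$ which depends on an elliptic curve and $28$
points of it. The arguments are cross-ratios of values of $\wp$. These are
classical solutions of the unit equation, used by Brunault \cite{Br} in
weight $3$.

Here $\cL_n(z)$, $n\ge2$, is Zagier's single-valued polylogarithm \cite{Z}. It is
continuous on $\PP^1(\C)$ and vanishes at $0$ and $\infty$. One has
$d\cL_2(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$. For $n\ge3$ the form
$d\cL_n(z)$ is a linear combination with constant coefficients of
\begin{equation}\label{dL}
\begin{gathered}
\cL_{n-1}(z)\,d\arg z,\qquad
\cL_{n-k}(z)\log^{k-1}|z|\,d\log|z|\quad(2\le k\le n-2),\\
\log^{n-2}|z|\,\bigl(\log|z|\,d\log|1-z|-\log|1-z|\,d\log|z|\bigr).
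\end{gathered}
\end{equation}
We need a variant of Zagier's criterion.

\begin{lem}\label{crit}
Let $f_i$ be finitely many nonconstant rational functions on a connected
projective complex manifold. Suppose that the real span $V$ of the functions
$\log|f_i|$, $\log|1-f_i|$ contains no nonzero constant. If $c_i\in\R$ and
$$
\sum_ic_i\,(\log|f_i|)^{\otimes(n-1)}\otimes\log|1-f_i|=0
\quad\text{in }V^{\otimes n},
$$
then $\sum c_i\cL_n(f_i)$ is constant.
\end{lem}

\begin{proof}
The form $d\arg f$ depends linearly on $\log|f|$. This settles the case $n=2$.
An element of $V$ of order zero along all divisors is pluriharmonic, hence zero.
So the orders along divisors span $V^*$. For $1\le k\le n-2$ and irreducible
divisors $D_1,\dots,D_k$ the function
$$
\sum_ic_i\ord_{D_1}f_i\cdots\ord_{D_k}f_i\ \cL_{n-k}(f_i)
$$
is constant by induction. It tends to zero at a general point of $D_1$, so it
vanishes. Thus $\sum c_i\cL_{n-k}(f_i)\otimes(\log|f_i|)^{\otimes k}=0$. Together
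with the hypothesis, this shows that every term of \eqref{dL} contributes zero to
$d\sum c_i\cL_n(f_i)$.
\end{proof}

For a lattice $M\subset\C$ and $z\in\C^4$ put $\wp_i=\wp_M(z_i)$ and
$$
f_M(z)=\frac{(\wp_1-\wp_3)(\wp_2-\wp_4)}{(\wp_1-\wp_4)(\wp_2-\wp_3)}.
$$
Fix a lattice $L$ and an odd prime $p$. For $pL\subset M\subset L$ set
$$
H_M(z)=\sum_{h\in(L/M)^4}\cL_5\bigl(f_M(z+h)\bigr),\qquad
H=H_L+pH_{pL}-\sum_{[L:M]=p}H_M .
$$
Let $R$ be the set of $24$ vectors $e_i$, $e_i\pm e_j$ $(i<j)$,
$e_1\pm e_2\pm e_3\pm e_4$ in $\C^4$. Write $\Delta_wH(z)=H(z+w)-H(z)$.

\begin{prop}
For any complex numbers $t_v$, $v\in R$, one has
$\ \prod_{v\in R}\Delta_{t_vv}\,H=0$.
\end{prop}

\begin{proof}
Let $G_M$ be the Green function of $\C/M$ with singularity $\log|w|$ and mean
zero. It satisfies $G_M(w)=\sum_{\lambda\in M/pL}G_{pL}(w+\lambda)$ and
$$
\log|\wp_M(w)-\wp_M(w')|=G_M(w+w')+G_M(w-w')-2G_M(w)-2G_M(w')+{\rm const}.
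$$
Let $r$ run over the twelve linear forms $z_i\pm z_j$, $i<j$. Then
$$
\log|f_M|=\sum_r\alpha(r)\,G_M\circ r,\qquad
\log|1-f_M|=\sum_r\beta(r)\,G_M\circ r
$$
with coefficients independent of $M$. These functions and their translates have
mean zero on $(\C/pL)^4$, so Lemma \ref{crit} is applicable. The tensor attached
to $H_M$ is the sum over $(r_1,\dots,r_5)$ of
$\alpha(r_1)\cdots\alpha(r_4)\beta(r_5)$ times
\begin{equation}\label{tens}
\sum_{\lambda\in(L/pL)^5}n_M(\lambda)\bigotimes_{j=1}^5
G_{pL}\bigl(r_j(z)+\lambda_j\bigr).
\end{equation}
Here $n_M(\lambda)$ counts the $h\in(L/M)^4$ with
$r_j(h)\equiv\lambda_j\pmod M$ for all $j$.

Suppose that $r_1,\dots,r_5$ have rank $4$. Any four independent forms
$z_i\pm z_j$ have determinant $\pm2$ or $\pm4$, so the rank modulo $p$ is also
$4$. Let $\sum k_jr_j\equiv0$ be the nonzero relation modulo $p$, unique up to a
scalar. Then $n_M(\lambda)={\bf1}_M(\sum k_j\lambda_j)$. On $L/pL$ we have
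$$
{\bf1}_L+p\,{\bf1}_{pL}=\sum_{[L:M]=p}{\bf1}_M .
$$
So these terms cancel in $H$.

If the rank is at most $3$, the five forms vanish on some $v\in R$, because $R$
lists the one-dimensional intersections of the hyperplanes $z_i=\pm z_j$. Then
\eqref{tens} is invariant under translation by $t_vv$, and it is killed by
$\Delta_{t_vv}$.

By Lemma \ref{crit} the function $\prod\Delta_{t_vv}H$ is constant. It is a
difference of two translates of a bounded periodic function, so its mean is zero.
\end{proof}

{\bf Remark}. For generic $t_v$ the divisors of the arguments have pairwise
distinct supports. The inversion and distribution relations preserve the support,
so these equations do not follow from them.

\end{document}
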